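\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\MBR}{\ensuremath{{\cal M}_{BR}}}

\begin{document}

\title{Closer bounds on the transformation distance\\ for bichromatic matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ blue and $n$ red points in the plane, no three on a line.
A \emph{$BR$-matching} pairs the blue points with the red points by $n$ disjoint segments.
The \emph{transformation graph} has these matchings as nodes, and two of them are adjacent when no edge of one crosses an edge of the other.

Aichholzer, Barba, Hackl, Pilz, and Vogtenhuber proved that this graph has diameter at most $2n$, and Aloupis, Barba, Langerman, and Souvaine found point sets with diameter $n/2$.
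We improve both bounds: the diameter is always at most $n-1$, and for every $n$ it can be as large as $2\lfloor 2n/5\rfloor$.
The upper bound is attained for $n\le 5$, and it is attained for all $n$ under a restriction on the allowed steps.
The exact maximum for the unrestricted graph remains open.
\end{abstract}

\section{Introduction}

Let $P=B\cup R$ consist of a set $B$ of $n$ blue points and a set $R$ of $n$ red points in the plane.
We assume \emph{general position}, meaning that no line contains three points of $P$.
A segment is \emph{bichromatic} if it joins a red point to a blue point, and a \emph{$BR$-matching} is a set of $n$ pairwise disjoint bichromatic segments, called its edges.
Two $BR$-matchings are \emph{compatible} if no edge of one crosses an edge of the other; common edges are allowed.
A \emph{transformation of length~$t$} from $M$ to $M'$ is a sequence $M=M_0,\ldots,M_t=M'$ of $BR$-matchings in which consecutive members are compatible.
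Transformations are thus walks in the \emph{transformation graph} \MBR, whose nodes are the $BR$-matchings of $P$ and whose edges are the compatible pairs.
We write $D(n)$ for the largest diameter of \MBR\ over all such sets~$P$.

Without colors, short transformations always exist.
Aichholzer et al.~\cite{Compatible} connected any two plane perfect matchings in $O(\log n)$ steps, and Razen~\cite{Razen} showed that $\Omega(\log n/\log\log n)$ steps may be needed.
With colors there are fewer matchings to move through.
Some sets have only one $BR$-matching; they were characterized by Asinowski, Miltzow, and Rote~\cite{Unique}.

The connectivity of \MBR\ was posed as a question in~\cite{Question} and established by Aloupis, Barba, Langerman, and Souvaine~\cite{ABLS}.
Their paper also contains sets in convex position which give $D(n)\ge n/2$ for even $n$.
Aichholzer, Barba, Hackl, Pilz, and Vogtenhuber~\cite{Linear} then proved that $n$ steps suffice to reach a canonical matching defined by recursive ham-sandwich cuts, and hence that $D(n)\le 2n$.
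To our knowledge, these are the best previous bounds.

We prove that
\[
2\left\lfloor \frac{2n}{5}\right\rfloor\ \le\ D(n)\ \le\ n-1 .
\]
This reduces the asymptotic ratio between the upper and the lower bound from $4$ to $5/4$.

Our transformation does not pass through a canonical matching.
It compares the two given matchings by the winding numbers of their union, and each step shrinks the range of these numbers.
Such functions are familiar as height functions for perfect matchings of a fixed plane bipartite graph~\cite{Propp,Thurston}.
The idea of shrinking the range by one level per step comes from Kakimizu's work on spanning surfaces of links~\cite{Kakimizu}; see also~\cite{PS}.
To carry out a step with straight segments we adapt the colored half-edges, edge extensions, and switch vertices of~\cite{Linear}, which build on~\cite{ABLS}.
For the lower bound we take two rotating triples of edges, similar to the circular matchings of~\cite{Unique}, let them share an edge, and replace each point by a cluster.
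None of the proofs depends on a result from these papers.

\section{The main result}\label{section:main}

Direct every bichromatic segment from its red end to its blue end.
Given $BR$-matchings $M$ and $M'$, follow the edges of $M$ forwards and those of $M'$ backwards.
This turns each component of the graph $M\cup M'$ into a closed polygonal curve, which is degenerate for a common edge.
A \emph{face} of the pair is a connected component of the plane after all edges of $M$ and $M'$ are removed.
For a point $z$ in a face, let $w_{M,M'}(z)$ be the sum of the winding numbers of the curves around~$z$.
We define the \emph{spread} of the pair as
\[
s(M,M')=\max w_{M,M'}-\min w_{M,M'} .
\]
Identities between winding numbers are always meant at points lying on none of the edges involved.

\begin{observation}\label{obs:winding}
Let $M$, $M'$, and $M''$ be $BR$-matchings.
\begin{enumerate}
\item[(1)] The function $w_{M,M'}$ is constant on each face and zero on the unbounded face.
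When an edge is crossed from its right to its left, the function increases by one for an edge of $M\setminus M'$, decreases by one for an edge of $M'\setminus M$, and is unchanged for a common edge.
\item[(2)] We have $w_{M',M}=-w_{M,M'}$ and $w_{M,M''}=w_{M,M'}+w_{M',M''}$. Consequently, $s$ is a metric.
\item[(3)] If $s(M,M')\le 1$, then $M$ and $M'$ are compatible.
\end{enumerate}
\end{observation}

Items (1) and (2) are standard properties of winding numbers.
For (3), note that exactly two edges pass through a crossing of $M$ and $M'$.
By (1), the four quadrants at the crossing have values $t-1,t,t,t+1$ for some integer $t$, so the spread is at least two.

Our bounds rest on three lemmas, which are proved in Sections~\ref{section:step}, \ref{section:spread}, and~\ref{section:slow}.

\begin{lemma}\label{lemma:step}
Let $M$ and $M'$ be $BR$-matchings with $s(M,M')\ge 2$ and $\max w_{M,M'}>0$.
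There is a $BR$-matching $N$ with $s(M,N)\le 1$ and $s(N,M')\le s(M,M')-1$.
\end{lemma}

\begin{lemma}\label{lemma:spread}
If the graph $M\cup M'$ has $\kappa$ connected components, then $s(M,M')\le n-\kappa$.
\end{lemma}

\begin{lemma}\label{lemma:slow}
Let $k,l\ge 0$ and $c\ge\max\{k,l,1\}$ be integers, and let $n=2k+2l+c$.
There are a set $P$ of $n$ blue and $n$ red points in general position, two $BR$-matchings $M,M'$ of $P$, and two points $o,\bar o$ on no bichromatic segment, such that
\begin{enumerate}
\item[(1)] $w_{M,M'}(\bar o)-w_{M,M'}(o)=2(k+l)$, and
\item[(2)] $|w_{N,N'}(\bar o)-w_{N,N'}(o)|\le 1$ for all compatible $BR$-matchings $N,N'$ of $P$.
\end{enumerate}
\end{lemma}

The first two lemmas give the upper bound.

\begin{theorem}\label{theorem:upper}
Let $P$ be a set of $n$ blue and $n$ red points in general position.
Any two $BR$-matchings $M$ and $M'$ of $P$ are joined by a transformation of length at most $s(M,M')\le n-1$.
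\end{theorem}
\begin{proof}
The inequality $s(M,M')\le n-1$ follows from Lemma~\ref{lemma:spread}.
For the transformation we use induction on the spread.
Spread zero means $M=M'$, and spread one is covered by Observation~\ref{obs:winding}(3).
If the spread is at least two, we may assume $\max w_{M,M'}>0$ by exchanging $M$ and $M'$ if necessary.
The matching $N$ of Lemma~\ref{lemma:step} is compatible with $M$, and by induction it is joined to $M'$ in at most $s(M,M')-1$ steps.
\end{proof}

The third lemma gives the lower bound.

\begin{theorem}\label{theorem:lower}
For every $n\ge 1$ there is a set of $n$ blue and $n$ red points in general position for which \MBR\ has diameter at least $2\lfloor 2n/5\rfloor$.
\end{theorem}
\begin{proof}
Put $t=\lfloor 2n/5\rfloor$, $k=\lceil t/2\rceil$, $l=\lfloor t/2\rfloor$, and $c=n-2t$.
The integer $c$ is positive and at least $t/2$, so Lemma~\ref{lemma:slow} applies.
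Let $M=M_0,\ldots,M_d=M'$ be a transformation between its two matchings.
Since $w_{M,M'}=\sum_{i=1}^d w_{M_{i-1},M_i}$, items (1) and (2) of the lemma yield $2t\le d$.
\end{proof}

\begin{corollary}\label{corollary:both}
For every $n\ge 1$ we have $2\lfloor 2n/5\rfloor\le D(n)\le n-1$.
\end{corollary}

\section{Proof of Lemma~\ref{lemma:step}}\label{section:step}

Write $w=w_{M,M'}$, $\alpha=\max w$, and $\beta=\min w$, so that $\alpha>0$ and $\alpha-\beta\ge 2$.
We will find $N$ such that $w_{M,N}$ takes only the values $0$ and $1$, equals $1$ where $w=\alpha$, and equals $0$ where $w=\beta$.

Fix a rectangle $\Gamma$ with $P$ in its interior.
Let $T$ be the closure of the union of the faces with $w=\alpha$.
As $\alpha>0$, the set $T$ lies in the interior of $\Gamma$.
Let $S$ be the closure of the union of the exterior of $\Gamma$ and the faces with $w=\beta$.
The remainder $\Omega=\mathbb{R}^2\setminus(T\cup S)$ is open and bounded.

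A common edge of $M$ and $M'$ meets no other edge, so it is surrounded by a single face.
Let $K$ be the set of common edges for which this face has value $\alpha$ or $\beta$.
These edges lie in the interior of $T\cup S$, and they will be kept in $N$.
Let $P'$ be the set of points of $P$ not covered by $K$.

\subsection{Labeling the half-edges}

Let $G_0$ be the plane graph formed by the edges of $M\setminus K$ and the boundaries $\partial T$ and $\partial S$.
Its vertices are the points of $P'$, the crossings of $M$ and $M'$ that lie on $\partial T\cup\partial S$, and the corners of $\Gamma$ if they lie on $\partial S$.
Each edge of $G_0$ consists of two oppositely directed \emph{half-edges}, and each half-edge \emph{faces} the region on its left.
We label them as follows.
\begin{itemize}
\item On a piece of an edge $e\in M$, the half-edge directed like $e$ gets label $1$ and the other gets label $0$.
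\item On any other edge of $\partial T$, both half-edges get label $1$.
\item On any other edge of $\partial S$, both half-edges get label $0$.
\end{itemize}
No edge lies in both $\partial T$ and $\partial S$, because $\alpha-\beta\ge2$.
Moreover, by Observation~\ref{obs:winding}(1), a piece of an edge of $M\setminus K$ can have $T$ only on its left and $S$ only on its right.
This gives the following.

\begin{observation}\label{obs:labels}
Half-edges that face $T$ have label $1$, and half-edges that face $S$ have label $0$.
\end{observation}

A \emph{corner} is an angle that lies in $\Omega$ and is formed by two consecutive edges around a vertex.
At a vertex of degree one this angle is $2\pi$.
A corner is a \emph{switch} if the two half-edges facing it have different labels.
We maintain two invariants while adding edges to $G_0$.
\begin{enumerate}
\item[(I1)] At a vertex not in $P$, every corner is at most $\pi$ and is not a switch.
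\item[(I2)] At each point of $P'$ there is exactly one switch.
\end{enumerate}

\begin{lemma}\label{lemma:initial}
The graph $G_0$ satisfies \textup{(I1)} and \textup{(I2)}, and it has exactly one corner at each point of $P'$.
\end{lemma}
\begin{proof}
Invariant (I1) is clear at the corners of $\Gamma$.
Consider a vertex at which $e\in M$ crosses $f\in M'$.
All corners at this vertex are at most $\pi$, since $e$ passes through it.
The quadrants on the left of $e$ have values $t+1$ and $t$, and those on the right have values $t$ and $t-1$, where $\beta<t<\alpha$.
Thus the part of $f$ leaving to the left of $e$ starts with an edge of $G_0$ only if $t+1=\alpha$, and this edge has label~$1$.
Likewise, the part leaving to the right starts with an edge of $G_0$ only if $t-1=\beta$, and this edge has label~$0$.
In both cases the label agrees with that side of $e$, so there is no switch.

Now let $p\in P'$, and let $e\in M$ and $f\in M'$ be the edges at $p$.
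If $p\notin\partial T\cup\partial S$, then $p$ has degree one in $G_0$.
Its only corner is faced by the two half-edges of $e$ and is a switch.
If $p\in\partial T$, then $e$ and $f$ bound two sectors at $p$.
The sector on the left of $e$ belongs to $T$.
The other has value $\alpha-1>\beta$ and is the only corner at $p$.
It is faced by a half-edge of $e$ with label $0$ and a half-edge of $f$ with label $1$, so it is a switch.
The case $p\in\partial S$ is the same with left and right, and the labels $0$ and $1$, exchanged.
\end{proof}

\subsection{Extending the edges}

We process, in any order, the points $p\in P'$ whose corner in $G_0$ exceeds $\pi$.
Extend the edge of $M$ at $p$ beyond $p$.
The extension starts inside the corner and splits it into two corners of size at most $\pi$.
Stop at the first point $z$ where it meets the current graph.
Such a point exists because $\Omega$ is bounded, and $z\notin P$ by general position.

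If $z$ is not yet a vertex, subdivide the edge at $z$ and let the pieces inherit its labels; this preserves (I1).
The extension arrives at $z$ through a corner that is not a switch.
Add the edge $pz$, and give both of its half-edges the common label of that corner.
Then (I1) still holds at $z$.
At $p$, a switch has been split by an edge with two equal labels, so exactly one of the two parts is a switch, and (I2) still holds.

Let $G$ be the final graph.
All of its corners are at most $\pi$, and it contains the boundary of $\Omega$.
Hence $G$ cuts $\Omega$ into convex polygons, which we call \emph{cells}.

\subsection{Matching the switches}

Let $C$ be a cell.
The half-edges facing $C$ form its counterclockwise boundary.
If $C$ has switches, they divide this boundary into arcs whose labels alternate between $1$ and $0$.
For each arc with label $1$, running from $p$ to $q$, we draw the \emph{chord} $pq$, directed from $p$ to $q$.
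We call the convex hull of the arc a \emph{cap}.
A chord may lie on the boundary of $C$, and a cap may have no area.
The caps of a cell have disjoint interiors.

Let $N$ consist of all chords and the edges of $K$.

\begin{lemma}\label{lemma:plane}
The segments of $N$ form a plane perfect matching of $P$.
\end{lemma}
\begin{proof}
By (I1) and (I2), the chords have their endpoints in $P'$, and every point of $P'$ is an endpoint of exactly one chord.
So $N$ is a perfect matching, and by general position two of its segments can meet only in a proper crossing.
Chords of one cell join consecutive switches along a convex polygon and do not cross.
Chords of different cells lie in convex sets with disjoint interiors and do not cross either.
Finally, the edges of $K$ are pairwise disjoint and avoid the closure of $\Omega$.
\end{proof}

Let $Z$ be the union of $T$, all caps, and all cells whose half-edges all have label $1$.

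\begin{lemma}\label{lemma:indicator}
The matching $N$ is a $BR$-matching, and $w_{M,N}$ is the indicator function of $Z$.
\end{lemma}
\begin{proof}
We compute with formal sums of directed segments, where a segment equals the sum of its pieces and reversal changes the sign.
The oriented boundary of $Z$ is the sum of the oriented boundaries of the regions that make it up.
A cap contributes its arc minus its chord, also when it has no area.
By Observation~\ref{obs:labels}, we obtain
\[
\partial Z=(\text{sum of all half-edges with label }1)-(\text{sum of all chords}).
\]
An edge of $G$ that is not a piece of an edge of $M$ has two equal labels and contributes zero to the first sum.
A piece of an edge of $M$ contributes itself.
The first sum is therefore the sum of the edges of $M\setminus K$.
Adding and subtracting $K$ gives $\partial Z=M-N$.

Since $\partial Z$ is a sum of closed curves, $M$ and $N$ have the same out-degree minus in-degree at every point.
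Thus every red point is the tail of its edge in $N$, and every blue point is the head.
So $N$ is a $BR$-matching, directed according to our convention.
The winding number of $\partial Z$ is the indicator function of the bounded region $Z$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:step}]
By Lemma~\ref{lemma:indicator}, $s(M,N)\le1$.
The region $Z$ contains $T$ and avoids the interior of $S$.
Hence $w_{N,M'}=w-w_{M,N}$ equals $\alpha-1$ where $w=\alpha$, and equals $\beta$ where $w=\beta$.
Elsewhere we have $\beta+1\le w\le\alpha-1$, so $\beta\le w_{N,M'}\le \alpha-1$ there as well.
It follows that $s(N,M')\le\alpha-\beta-1$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:spread}}\label{section:spread}

The function $w_{M,M'}$ is the sum of the corresponding functions of the components of $M\cup M'$.
Its spread is therefore at most the sum of their spreads.
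A common edge has spread zero.
So it suffices to show that $s(M,M')\le n-1$ when $M\cup M'$ is a single cycle with $2n\ge4$ edges.

Suppose that $s(M,M')\ge n$, and write $w=w_{M,M'}$.
After exchanging $M$ and $M'$ if necessary, we have $\max w>0$.
Let $F$ be a face on which $w$ is largest; it is bounded.
Choose a point $y$ in a face on which $w$ is smallest, such that $y$ lies on no line through two points of $P$.

Let $\ell$ be any line that passes through $y$, meets $F$, and avoids $P$.
Along $\ell$, the function $w$ starts at zero, takes both of its extreme values, and returns to zero.
Its total variation is thus at least $2s(M,M')\ge2n$, while each edge accounts for at most one unit.
We conclude that
\begin{equation}\label{eq:all}
\text{every such line $\ell$ crosses all $2n$ edges.}
\end{equation}

Assume that $F$ has an angle larger than $\pi$ at a point $p\in P$.
Then $F$ contains points arbitrarily close to $p$ on both sides of the line $yp$.
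This gives two lines as in~\eqref{eq:all} that pass $p$ on opposite sides and split $P\setminus\{p\}$ in the same way.
An edge at $p$ is crossed by only one of them, a contradiction.
The angles of $F$ at crossings are smaller than $\pi$ as well, so $F$ is a convex polygon.

At each vertex of $F$ an edge of $M$ meets an edge of $M'$, so the sides of $F$ alternate between the two matchings.
As $w$ is largest on $F$, the curve formed by $M\cup M'$ runs along each of these sides with $F$ on its left.
Fix a line $\ell$ as in~\eqref{eq:all}, and regard it as vertical.
Every edge of the cycle crosses $\ell$, so the red points lie on one side of $\ell$ and the blue points on the other.
The curve therefore traverses all edges of $M$ in one horizontal direction and all edges of $M'$ in the opposite one.
It follows that a counterclockwise walk around $F$ reverses its horizontal direction at every vertex.
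But $F$ has at least three vertices, and a walk around a convex polygon reverses its horizontal direction only twice.
This contradiction proves the lemma. \qed

\section{Proof of Lemma~\ref{lemma:slow}}\label{section:slow}

We construct $P$ so that, for any two compatible $BR$-matchings, some edge of their union has one end visible from $o$ and the other visible from $\bar o$.
Then at most one cycle of the union separates $o$ from $\bar o$.

\subsection{The point set}

Consider the \emph{sites}
\[
a_1=(-1,4),\quad a_2=(0,1),\quad a_3=(1,4),\quad u=(-4,6),\quad v=(4,6),
\]
and the point $o=(0,3)$.
A bar denotes reflection in the horizontal axis, which gives five more sites and the point $\bar o$.
The sites $a_1,a_2,a_3,\bar u,\bar v$ are blue, and the sites $\bar a_1,\bar a_2,\bar a_3,u,v$ are red; see Figure~\ref{fig:sites}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=0.85cm,y=0.55cm,
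 bl/.style={rectangle,fill=blue!70!black,inner sep=2.6pt},
 rd/.style={circle,fill=red!80!black,inner sep=2pt}]
\node[bl,label=left:$a_1$] (a1) at (-1,4) {};
\node[bl,label=right:$\ a_2$] (a2) at (0,1) {};
\node[bl,label=right:$a_3$] (a3) at (1,4) {};
\node[rd,label=left:$u$] (u) at (-4,6) {};
\node[rd,label=right:$v$] (v) at (4,6) {};
\node[rd,label=left:$\bar a_1$] (b1) at (-1,-4) {};
\node[rd,label=right:$\ \bar a_2$] (b2) at (0,-1) {};
\node[rd,label=right:$\bar a_3$] (b3) at (1,-4) {};
\node[bl,label=left:$\bar u$] (bu) at (-4,-6) {};
\node[bl,label=right:$\bar v$] (bv) at (4,-6) {};
\draw[thick] (a1)--(b3) (a2)--(v) (a3)--(u) (b2)--(bu) (b1)--(bv);
\draw[thick,dashed] (a3)--(b1) (a2)--(u) (a1)--(v) (b2)--(bv) (b3)--(bu);
\fill (0,3) circle (1pt) node[above] {$o$};
\fill (0,-3) circle (1pt) node[below] {$\bar o$};
\end{tikzpicture}
\caption{\small The ten sites, with blue ones drawn as squares and red ones as disks.
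For $k=l=c$, each solid segment stands for $k$ edges of $M$ and each dashed segment for $k$ edges of $M'$.}
\label{fig:sites}
\end{figure}

We replace each site by a \emph{cluster} of points of its color, all within a sufficiently small distance of the site.
Clusters are named by the corresponding capital letters, and their sizes are
\[
|A_1|=|A_3|=|U|=|V|=k,\qquad
|\bar A_1|=|\bar A_3|=|\bar U|=|\bar V|=l,\qquad
|A_2|=|\bar A_2|=c .
\]
So there are $n=2k+2l+c$ points of each color.
We place $A_1$, $A_2$, and $A_3$ on the lines
\[
\lambda_1\colon\ 2x+y=2,\qquad \lambda_2\colon\ 4x+y=1,\qquad \lambda_3\colon\ -2x+y=2,
\]
respectively, and $\bar A_i$ on $\bar\lambda_i$.
Finally, we perturb the points very slightly into general position.

An \emph{$XY$-edge} is a segment from cluster $X$ to cluster $Y$.
The $A_i\bar A_j$-edges are called \emph{bridges}.
The next two lemmas are stated for the upper half of the configuration.
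By symmetry, they also hold with barred and unbarred letters exchanged.

\begin{lemma}\label{lemma:crossings}
The following pairs of segments cross.
\begin{enumerate}
\item[(1)] Any $A_1V$-edge and any $A_3U$-edge.
\item[(2)] Any $A_2U$-edge and any bridge at $A_1$; any $A_2V$-edge and any bridge at $A_3$.
\item[(3)] Any $A_i\bar A_j$-edge and any $A_{i'}\bar A_{j'}$-edge with $i<i'$ and $j>j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proper crossings survive small displacements, so it is enough to check the sites.
The segments $a_1v$ and $a_3u$ cross at $(0,22/5)$.
The point $(-4t,1+5t)$ of $a_2u$ lies in the interior of $a_1\bar a_1$, $a_1\bar a_2$, and $a_1\bar a_3$ for $t=1/4$, $2/15$, and $1/11$, respectively.
The second half of (2) is the mirror image of the first.
For (3), the segment $a_i\bar a_j$ meets the line $y=1$ at a negative, zero, or positive abscissa according to whether $i$ is $1$, $2$, or $3$.
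The same holds on the line $y=-1$ with $j$ in place of $i$.
Hence the two segments change their order between these lines.
\end{proof}

The \emph{blockers} of $A_1$ are the $A_1V$-edges, those of $A_2$ are the $A_2V$-edges, and those of $A_3$ are the $A_3U$-edges.
The blockers of $\bar A_1,\bar A_2,\bar A_3$ are defined in the same way with bars.

\begin{lemma}\label{lemma:visible}
No bichromatic segment contains $o$.
If $p\in A_i$, then a bichromatic segment that is not a blocker of $A_i$ meets the segment $op$ at most in $p$.
\end{lemma}
\begin{proof}
The point $o$ lies in the interior of the triangle $\Delta=a_1a_2a_3$.
A segment between two sites of different colors meets $\Delta$ at most in its own endpoint.
Indeed, no red site lies in the angle of $\Delta$ at any $a_j$, extended to an infinite cone.
The segments from $\bar u$ or $\bar v$ to $\bar a_j$ lie below the horizontal axis.
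The four remaining segments lie on the lines $x=\pm4$ and $2y=\pm3x$, which miss $\Delta$.
For small clusters this proves the first claim.
It also shows that a bichromatic segment with no end in $A_i$ is disjoint from $op$.

Now consider a segment $qr$ with $q\in A_i$ that is not a blocker of $A_i$.
The point $o$ lies strictly above each line $\lambda_i$.
The sites $\bar a_1,\bar a_2,\bar a_3$ lie strictly below all three lines, $u$ lies strictly below $\lambda_1$ and $\lambda_2$, and $v$ lies strictly below $\lambda_3$.
Before the perturbation, the segments $op$ and $qr$ therefore leave $\lambda_i$ on opposite sides.
They are disjoint if $q\ne p$, and they meet only in $p$ if $q=p$.
Both properties survive a small perturbation.
\end{proof}

\subsection{The two matchings}

Consider the bichromatic perfect matchings of $P$, possibly with crossings, that consist of
\begin{itemize}
\item $k$ edges of type $A_3U$ and $k$ edges of type $A_2V$,
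\item $l$ edges of type $\bar A_1\bar V$ and $l$ edges of type $\bar A_2\bar U$, and
\item $c$ bridges between the remaining points, which lie in $A_1\cup A_2$ and in $\bar A_2\cup\bar A_3$.
\end{itemize}
Such matchings exist because $c\ge\max\{k,l\}$.
Let $M$ be one of smallest total length.

We claim that $M$ is plane.
The segment $a_3u$ is disjoint from $a_2v$ and from all segments $a_1\bar a_j$ and $a_2\bar a_j$.
Also, $a_2v$ is disjoint from all segments $a_1\bar a_j$.
The same holds after a half-turn about the origin, and the edges that are not bridges stay on their side of the horizontal axis.
So two crossing edges of $M$ would either both be bridges or have ends in a common cluster.
In either case, exchanging their red ends gives a matching of the same form, which is shorter by the triangle inequality.
This proves the claim.

Define $M'$ in the same way with left and right exchanged.
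It consists of $k$ edges of each of the types $A_1V$ and $A_2U$, of $l$ edges of each of the types $\bar A_3\bar U$ and $\bar A_2\bar V$, and of $c$ bridges.

\begin{lemma}\label{lemma:values}
We have $w_{M,M'}(o)=-2k$ and $w_{M,M'}(\bar o)=2l$.
\end{lemma}
\begin{proof}
The upward ray from $o$ is crossed exactly by the $k$ edges of type $A_3U$ in $M$ and the $k$ edges of type $A_1V$ in $M'$.
The former are traversed from red to blue and the latter from blue to red.
All of them thus pass from left to right, which is clockwise around $o$.
The downward ray from $\bar o$ is crossed exactly by the $l$ edges of type $\bar A_1\bar V$ in $M$ and the $l$ edges of type $\bar A_3\bar U$ in $M'$.
These also pass from left to right, which is counterclockwise around $\bar o$.
\end{proof}

\subsection{Open clusters}

Fix two compatible $BR$-matchings $N$ and $N'$, and let $H=N\cup N'$.
We call a cluster $A_i$ or $\bar A_i$ \emph{open} if $H$ contains none of its blockers.
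The clusters $A_1,A_2,A_3$ have $2k+c$ points in total, while $U$ and $V$ have only $2k$.
Hence each of $N$ and $N'$ contains at least $c\ge1$ bridges.

\begin{lemma}\label{lemma:cases}
At least one of the following holds, and the same is true with barred and unbarred letters exchanged.
\begin{enumerate}
\item[(a)] Every cluster $A_i$ at which $H$ has a bridge is open.
\item[(b)] All edges of $H$ at $A_2$ are bridges. In particular, $A_2$ is open.
\item[(c)] The cluster $A_1$ is open, and $H$ has an $A_2V$-edge, a bridge at $A_1$, and no bridge at $A_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $H$ has an $A_2V$-edge, say in $N$.
By Lemma~\ref{lemma:crossings}(2), $H$ has no bridge at $A_3$.
At most $k-1$ points of $A_3$ are matched to $V$ in $N$, so $N$ has an $A_3U$-edge.
By Lemma~\ref{lemma:crossings}(1), $A_1$ is open.
At most $c-1$ bridges of $N$ end in $A_2$, so some bridge ends in $A_1$.
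Thus (c) holds.

Now suppose that $H$ has no $A_2V$-edge and that (a) fails.
Then $A_1$ or $A_3$ has a bridge and is not open.
We claim that $H$ has a bridge at $A_1$.
This is immediate in the first case.
In the second case there is an $A_3U$-edge, say in $N$, and by Lemma~\ref{lemma:crossings}(1) there is no $A_1V$-edge.
At most $k-1$ points of $A_1$ are matched to $U$ in $N$, so one of them has a bridge, as claimed.
By Lemma~\ref{lemma:crossings}(2), $H$ has no $A_2U$-edge, and (b) holds.

The proof for the barred clusters is the same with $l$ in place of $k$.
\end{proof}

\begin{lemma}\label{lemma:bridge}
Some bridge of $H$ joins two open clusters.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemma:cases} to the upper and to the lower half.
Each of its three alternatives provides an open cluster with a bridge.
If (a) holds in one half, we take such a bridge for the other half, and both of its ends lie in open clusters.
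Three cases remain.

\smallskip\noindent\emph{Case 1: (c) holds in both halves.}
The clusters $A_1$ and $\bar A_1$ are open, and $H$ contains an $A_1\bar A_j$-edge and an $A_i\bar A_1$-edge for some $i$ and $j$.
By Lemma~\ref{lemma:crossings}(3), $i=1$ or $j=1$.
So $H$ contains an $A_1\bar A_1$-edge.

\smallskip\noindent\emph{Case 2: (c) holds in one half and (b) in the other.}
Say (c) holds in the upper half, and $N$ contains the $A_2V$-edge.
In $N$, all $c$ points of $\bar A_2$ have bridges.
At most $c-1$ of these bridges end in $A_2$, and none ends in $A_3$.
Hence one of them joins the open clusters $A_1$ and $\bar A_2$.

\smallskip\noindent\emph{Case 3: (b) holds in both halves.}
If $H$ has an $A_2\bar A_2$-edge, we are done.
Otherwise $H$ has an $A_1\bar A_2$-edge or an $A_3\bar A_2$-edge.
By Lemma~\ref{lemma:crossings}(3), the former excludes all $A_2\bar A_1$-edges and the latter excludes all $A_2\bar A_3$-edges.
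So all edges of $H$ at $A_2$ go to a single cluster $\bar A_j$ with $j\in\{1,3\}$.
Since $|A_2|=c\ge l=|\bar A_j|$, every point of $\bar A_j$ is matched to $A_2$ in both $N$ and $N'$.
Thus $\bar A_j$ is open, and any edge of $H$ at $A_2$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:slow}]
Item (1) follows from Lemma~\ref{lemma:values}.
For item (2), let $pq$ be the bridge of Lemma~\ref{lemma:bridge}, with $p$ in the upper half.
By Lemma~\ref{lemma:visible}, the segment $op$ meets $H$ only in $p$, and the segment $q\bar o$ meets $H$ only in $q$.
As $H$ is plane, its components are pairwise disjoint simple polygons and single edges.
The path $o,p,q,\bar o$ meets only the component that contains $pq$.
Every other component therefore has the same winding number around $o$ and $\bar o$.
The winding numbers of a single simple polygon or edge differ by at most one, which proves (2).
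\end{proof}

\section{The remaining gap}\label{section:gap}

We close with two settings in which the bound $n-1$ is exact.

\begin{corollary}\label{corollary:small}
For $1\le n\le 5$ we have $D(n)=n-1$.
\end{corollary}
\begin{proof}
For $n\in\{1,3,5\}$ the two bounds of Corollary~\ref{corollary:both} coincide.
For $n=2$, take a convex quadrilateral with alternating colors.
For $n=4$, take the blue points $a_1,a_2,a_3$ and $z=(0,-6)$, the red points $u,v,\bar a_1,\bar a_3$, and the $BR$-matchings
\[
M=\{a_1\bar a_3,\ a_2v,\ a_3u,\ z\bar a_1\},\qquad
M'=\{a_3\bar a_1,\ a_2u,\ a_1v,\ z\bar a_3\}.
\]
Every $BR$-matching of this set contains one of the six bridges $a_i\bar a_j$.
By Lemma~\ref{lemma:crossings}, the bridges at $a_1$ cross $a_2u$, and those at $a_3$ cross $a_2v$.
Moreover, $a_2\bar a_1$ crosses $a_1\bar a_3$, and $a_2\bar a_3$ crosses $a_3\bar a_1$.
So no $BR$-matching is compatible with both $M$ and $M'$, and their distance is at least three.
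\end{proof}

Call a step from $N$ to $N'$ \emph{flat} if $s(N,N')\le1$.
For example, a step that exchanges the edges of a single cycle is flat.
A step that exchanges two nested cycles of the same orientation is not.

\begin{theorem}\label{theorem:flat}
The smallest number of flat steps that transform $M$ into $M'$ is exactly $s(M,M')$.
For every $n$, the maximum of this number over all point sets and all pairs of $BR$-matchings is $n-1$.
\end{theorem}
\begin{proof}
All steps in the proof of Theorem~\ref{theorem:upper} are flat, and fewer flat steps cannot suffice because $s$ is a metric.
By Lemma~\ref{lemma:spread}, it remains to find a pair with spread at least $n-1$.

Let $p_i=(-3)^i\,(1,i)$ for $1\le i\le 2n$, colored red for odd $i$ and blue for even $i$.
Let $M$ consist of the edges $p_jp_{j+1}$ with $j$ odd.
Let $M'$ consist of the edges $p_jp_{j+1}$ with $j<2n$ even, together with $p_{2n}p_1$.
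The line through $p_j$ and $p_{j+1}$ has the equation $L_j=1$, where $L_j$ is the linear function with
\[
L_j(p_i)=(-3)^{i-j}\left(1+\tfrac43(j-i)\right).
\]
This value is less than $1$ whenever $i<j$.
It is negative when $i=2n$ and $j<2n$ is even.
Hence $M$ and $M'$ are both plane.

An edge from a red point $p_i$ to a blue point $p_{i'}$ passes above the origin if $i'>i$, and below it otherwise.
So all $n$ edges of $M$ and exactly one edge of $M'$ pass above the origin, all directed from left to right.
Thus $w_{M,M'}$ has the value $-(n-1)$ at the origin.
A small perturbation into general position preserves all of this.
\end{proof}

We have not determined $D(n)$ for large $n$, even asymptotically: the leading constant is only known to lie between $4/5$ and $1$.
Theorem~\ref{theorem:flat} shows that any upper bound below $n-1$ has to use steps that are not flat.
It is open whether $D(n)\le(1-\varepsilon)n$ for some fixed $\varepsilon>0$, and in particular whether $4/5$ is the true constant.

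\end{document}
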